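\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Exceptional Frequencies for the Fractional Helmholtz Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study scattering by a real, compactly supported contrast $q$ for the equation $(-\Delta)^su=k^{2s}(1+q)u$ in $\R^n$, for all $n\ge1$ and $0<s<1$. Zilberberg, Cakoni and Vogelius proved, for $n\le3$, that this problem is uniquely solvable for $k$ outside a discrete set $\Lambda(q)$, and left open whether this set can be nonempty. We show that it can, so that fractional Schr\"odinger operators with smooth compactly supported potentials may have embedded eigenvalues. We then determine which sets occur for smooth radial contrasts $q>-1$: they are exactly the finite sets, and each of them occurs with $\|q\|_\infty$ arbitrarily small. Finiteness holds for Lipschitz radial contrasts, but fails in every H\"older class $C^\alpha$, $\alpha<1$. We also prove that a solution exists at every frequency, that its far field is unique, and that $\Lambda(q)$ is empty for generic $q$.
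\end{abstract}

\section{Introduction}
For the classical Helmholtz equation, scattering by a real, bounded inhomogeneity of compact support is well posed at every frequency. This rests on Rellich's lemma: a wave that radiates no energy vanishes outside the scatterer. For the fractional Laplacian such a wave keeps an algebraically decaying tail, and the classical argument breaks down.

In this paper we consider the problem
\begin{equation}\label{pde}
(-\Delta)^su-k^{2s}(1+q)u=0\quad\text{in }\R^n,\qquad u-u^{inc}\ \text{outgoing},
\end{equation}
where $n\ge1$, $0<s<1$, $k>0$, the contrast $q\in L^\infty(\R^n)$ is real and compactly supported, and $u^{inc}$ is an entire solution of $\Delta u^{inc}+k^2u^{inc}=0$. We denote by $\Lambda(q)$ the set of frequencies $k$ at which uniqueness fails. For $n\le3$, Zilberberg, Cakoni and Vogelius \cite[Theorem 4.2]{ZCV} proved that $\Lambda(q)$ can accumulate only at $+\infty$, and that (\ref{pde}) is uniquely solvable for $k\notin\Lambda(q)$. They left open whether $\Lambda(q)$ can be nonempty, and whether $(-\Delta)^s-k^{2s}q$ can have embedded eigenvalues. Exceptional frequencies are excluded by assumption in subsequent work on the inverse problem \cite{Z}.

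Sufficient conditions for the absence of embedded eigenvalues of nonlocal Schr\"odinger operators are given in \cite{ILS}. Recently Qiu, Xu and Zhao \cite{QXZ} used a scaling identity to exclude large eigenvalues of $(-\Delta)^s+V$ for $V\in C^1_c(\R^3)$. Their threshold grows with $V$, so it does not bound $\Lambda(q)$, for which $V=-k^{2s}q$. In the other direction, L\H{o}rinczi and Sasaki \cite{LS} and Cuenin \cite{C} constructed nonlocal operators with embedded eigenvalues. Their potentials decay slowly, like that of von Neumann and Wigner \cite{vNW}. We know of no earlier example with compact support for $0<s<1$.

Our main result is the following characterization, valid for every $n$ and $s$ (Corollary \ref{main}):
\begin{quote}
\emph{A set $S\subset(0,\infty)$ equals $\Lambda(q)$ for some radial $q\in C_c^\infty(\R^n)$ with $1+q>0$ if and only if $S$ is finite.}
\end{quote}
Every finite set is obtained with $\|q\|_\infty$ arbitrarily small (Theorem \ref{finite}). The finiteness statement requires only a Lipschitz contrast, allows trapped rays, and needs no symmetry when $n=1$ (Theorem \ref{finiteness}). Its regularity hypothesis is sharp on the H\"older scale: there is a radial $q\ge0$, belonging to $C^\alpha$ for all $\alpha<1$, with $\Lambda(q)$ infinite (Theorem \ref{infinite}). In particular the conclusion of \cite[Theorem 4.2]{ZCV} cannot be strengthened from ``discrete'' to ``finite'' in the class considered there. What survives of the classical theory is that a solution exists for every $k$, with a unique far field (Theorem \ref{solv}), and that $\Lambda(q)=\emptyset$ for generic $q$ (Theorem \ref{generic}).

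Several ideas come from elsewhere. We start from a source that does not radiate, and then read off the medium from its field. This is the inverse procedure by which M.~McIver \cite{M} and P.~and M.~McIver \cite{MM} found trapped water waves. Our weak contrasts reflect waves resonantly, as in \cite{vNW} and in the constructions of prescribed eigenvalues by Naboko \cite{N} and Simon \cite{S}; here the nonlocal tail allows the reflecting layer to end at a finite radius. Unwanted eigenvalues are removed by a Fermi golden rule argument in the spirit of \cite{AHS}. The use of power weights to exclude eigenvalues goes back to Kato \cite{K}.

The paper is arranged as follows. Section \ref{sec2} treats solvability, gives a short first example, and proves generic uniqueness. Section \ref{sec3} proves finiteness. Section \ref{sec4} constructs media with prescribed exceptional frequencies. Three technical arguments are placed in the Appendices.

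\section{The Lippmann--Schwinger Equation and Bound States}\label{sec2}
\subsection{The outgoing resolvent}
We write $L=(-\Delta)^s$, $r=|x|$ and $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, and we fix a ball $B_R$ containing $\supp q$. Let
\[
K_k=k^{2s}(L-k^{2s}-i0)^{-1},\qquad H_k=k^2(-\Delta-k^2-i0)^{-1}.
\]
We understand (\ref{pde}) as the Lippmann--Schwinger equation
\begin{equation}\label{LSe}
u=u^{inc}+K_k(qu),\qquad u\in L^2_{loc}(\R^n).
\end{equation}
For $n\le3$ this is equivalent to (\ref{pde}) with the Sommerfeld radiation condition \cite[Theorem 4.1]{ZCV}. By the formula for the resolvent of a fractional power (\cite[Proposition 5.3.3]{MS}, see also \cite{DGM}),
\begin{equation}\label{dec}
K_k=s^{-1}H_k+E_k,\qquad E_kf=\Phi_k*f,\qquad \Phi_k(x)=k^n\Phi(kx),
\end{equation}
where
\[
\hat\Phi(\xi)=\int_0^\infty\frac{\rho(\mu)\,d\mu}{|\xi|^2+\mu},\qquad
\rho(\mu)=\frac{\sin\pi s}{\pi}\,\frac{\mu^s}{\mu^{2s}-2\mu^s\cos\pi s+1}\asymp\min(\mu^s,\mu^{-s}).
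\]
Thus $\Phi$ is a positive superposition of the kernels of $(\mu-\Delta)^{-1}$. It is positive, radially decreasing and smooth away from $0$, and $\hat\Phi=O(\langle\xi\rangle^{-2s})$. Moreover $\Phi$ and $|x||\nabla\Phi|$ are integrable, and
\begin{equation}\label{Phi}
\Phi+|x||\nabla\Phi|\le C|x|^{-n-2s}\quad(x\ne0),\qquad \Phi\ge c|x|^{-n-2s}\quad(|x|\ge1).
\end{equation}
Consequently $K_k$ is compact on $L^2(B_R)$, is norm continuous in $k$, and tends to zero as $k\to0$. In particular $\Lambda(q)$ is bounded away from $0$. By iteration, solutions of (\ref{LSe}) are continuous, and they belong to $H^1_{loc}$ if $q$ is Lipschitz.

Let $Y$ be a real spherical harmonic of degree $\ell$, and let $f=f(r)Y$ be a nonzero real measure of compact support. We call the radial factor of $E_kf$ beyond the support of $f$ a \emph{tail}. On the line we use the same word, for any nonzero real measure $f$ of compact support, for the restriction of $E_kf$ to either unbounded component of $\R\setminus\supp f$ (with $\ell=0$). By Lemma \ref{tail}, a tail is analytic and asymptotic to a nonzero multiple of $r^{-p}$, with $p\ge n+2s+\ell$.

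\subsection{Solvability at every frequency}
A \emph{bound state} at frequency $k$ is a nonzero $v\in H^{2s}(\R^n)$ with $Lv=k^{2s}(1+q)v$. We always choose real bases of bound states. Part (i) below is the classical argument of Agmon \cite{A}; compare \cite{QXZ} for $n=3$.

\begin{theorem}\label{solv}
Let $k>0$.
\begin{itemize}
\item[(i)] The nonzero solutions of $v=K_k(qv)$ are exactly the bound states at frequency $k$. They satisfy $H_k(qv)=0$ and $v=E_k(qv)=O(r^{-n-2s})$ outside $B_R$.
\item[(ii)] Equation (\ref{LSe}) has a solution for every incident field, and all its solutions have the same far field.
\end{itemize}
\end{theorem}
\begin{proof}
Put $f=qv$. If $v=K_kf$, then $0=\im\int v\bar f=c\int_{|\xi|=k}|\hat f|^2$ with $c>0$. So the far field of $H_kf$ vanishes, and $H_kf=0$ outside $B_R$ by Rellich's lemma. By (\ref{dec}) and (\ref{Phi}), $v$ lies in $H^{2s}$ and has the stated decay. Conversely, for a bound state, $\hat v=k^{2s}\hat f/(|\xi|^{2s}-k^{2s})$ is in $L^2$. This forces $\hat f=0$ on $|\xi|=k$, and then $v=K_kf$.

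The transposed homogeneous equation $F=qK_kF$ has the solutions $F=qv$, with $v$ as in (i). Since $H_k(qv)$ has compact support,
\[
\int qv\,u^{inc}=-k^{-2}\int u^{inc}(\Delta+k^2)H_k(qv)=0 .
\]
The Fredholm alternative gives existence. Two solutions differ by $O(r^{-n-2s})$.
\end{proof}

The next proposition already answers the question of \cite{ZCV}. It uses the ring source of \cite{MM}.

\begin{proposition}\label{first}
For every $k>0$ there is a radial $q\in C_c^\infty(\R^n)$, $q\ge0$, with $k\in\Lambda(q)$. Thus $k^{2s}$ is an eigenvalue of $(-\Delta)^s-k^{2s}q$.
\end{proposition}
\begin{proof}
Choose $r_0>0$ with $J_{n/2-1}(kr_0)=0$, and let $\omega$ be the surface measure on $\{r=r_0\}$. Then $\hat\omega=0$ on $|\xi|=k$. Hence the single layer potential $H_k\omega$, which is Lipschitz, vanishes for $r\ge r_0$. Let $f=\omega*\eta_\delta$, where $\eta_\delta\ge0$ is a radial mollifier of width $\delta$. The function $v=K_kf$ is real and smooth. On $\supp f$ we have $H_kf=O(\delta)$, whereas $E_kf\ge c>0$ uniformly for small $\delta$. So $v>0$ on $\supp f$ if $\delta$ is small. Put $q=f/v$ there and $q=0$ elsewhere. Then $v=K_k(qv)$.
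\end{proof}

\subsection{Generic uniqueness}
The form $[v,v']=\int L^{1/2}v\,L^{1/2}v'$ is positive definite, and it equals $k^{2s}\int(1+q)vv'$ if $v$ is a bound state at frequency $k$. Bound states with different frequencies are therefore orthogonal for it. By adding a bound state to a solution $\psi$ of (\ref{LSe}), we can arrange that $\int(1+q)\psi v=0$ for every bound state $v$ at frequency $k$. We then call $\psi$ \emph{normalized}. For a compact interval $J\subset(0,\infty)$, let $N_J(q)$ be the dimension of the span of all bound states with frequencies in $J$.

\begin{lemma}\label{golden}
The function $N_J$ is finite and upper semicontinuous on $L^\infty(B_R)$. Suppose that $q_\tau=q+\tau\dot q+o(\tau)$ in $L^\infty(B_R)$, and that $N_J(q_\tau)=N_J(q)$ for small $\tau$. Then
\begin{equation}\label{FGR}
\int\dot q\,v\,\psi\,dx=0
\end{equation}
whenever $v$ is a bound state of $q$ at a frequency $k\in J$, and $\psi$ is a normalized solution of (\ref{LSe}) with bounded incident field.
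\end{lemma}
\begin{proof}
Let $q_i\to q$, and let $v_i$ be bound states of $q_i$ with frequencies $k_i\in J$. Normalize $f_i=q_iv_i$ in $L^2$. Since $f_i=q_iK_{k_i}f_i$, a subsequence of $(k_i,f_i)$ converges. By Theorem \ref{solv}, $v_i=s^{-1}1_{B_R}H_{k_i}f_i+E_{k_i}f_i$ then converges in $L^1\cap L^2$, and by the equation in $H^{2s}$, to a bound state of $q$. Hence orthonormal families of bound states subconverge to orthonormal families. This proves the first assertion.

If $N_J(q_\tau)$ is constant, then along a sequence $\tau\to0$ orthonormal bases converge to an orthonormal basis. By linearity we may assume that $v$ is the limit of bound states $v_\tau$ with $\lambda_\tau=k_\tau^{2s}\to\lambda=k^{2s}$. Both $v_\tau$ and $Lv_\tau$ are in $L^1$, where $C_c^\infty$ is a core for $L$. We may thus use $v_\tau$ as a test function in the equation of the bounded function $\psi$, which gives
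\[
(\lambda_\tau-\lambda)\int(1+q_\tau)v_\tau\psi+\lambda\int(q_\tau-q)v_\tau\psi=0 .
\]
The same identity with $v$ in place of $\psi$ shows that $\lambda_\tau-\lambda=O(\tau)$. Since $\psi$ is normalized, the first term is $o(\tau)$. Division by $\tau$ gives (\ref{FGR}).
\end{proof}

\begin{theorem}\label{generic}
Let $D\subset\R^n$ be bounded and open. The real $q\in L^\infty(D)$ with $\Lambda(q)=\emptyset$ form a dense $G_\delta$ set.
\end{theorem}
\begin{proof}
By Baire's theorem it suffices to show that the open set $\{N_J=0\}$ is dense for each $J$. In a given open set choose $q$ minimizing $N_J$. By semicontinuity, $N_J$ is constant near $q$. Suppose that $q$ has a bound state $v$ at a frequency $k\in J$, and let $\psi$ be the normalized solution for a plane wave. By (\ref{FGR}), $v\psi=0$ in $D$. If $v$ vanished on an open set, so would $Lv$, and this implies $v=0$ by \cite[Theorem 1.2]{GSU}. Hence $\psi=0$ in $D$, by continuity. Then $q\psi=0$, and (\ref{LSe}) says that $\psi$ is the plane wave, a contradiction.
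\end{proof}

\section{Finiteness of the Exceptional Set}\label{sec3}
In this section $q>-1$ is Lipschitz, and radial if $n\ge2$. We write $\lambda=k^{2s}$ and $D=-i\partial_t$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\R)$.

For $n\ge2$ it suffices to consider real bound states of the form $r^{s-n/2}v(\log r)Y$, with $Y$ of degree $\ell$. On such functions $L$ acts by
\[
L\big(r^{s-n/2}v(\log r)Y\big)=r^{-s-n/2}(\Theta(D)v)(\log r)\,Y,
\]
see \cite[Proposition 2.1]{ACD}, where
\begin{equation}\label{Theta}
\Theta(\xi)=4^s\gamma\Big(\frac{b+i\xi}2\Big)\gamma\Big(\frac{b-i\xi}2\Big),\qquad
\gamma(z)=\frac{\Gamma(z+s)}{\Gamma(z)},\qquad b=\ell+\frac n2-s>0 .
\end{equation}
The equation of a bound state becomes
\begin{equation}\label{mellin}
\Theta(D)v=\lambda Vv,\qquad V(t)=e^{2st}\big(1+q(e^t)\big).
\end{equation}
We have $|V'|\le CV$, and $V'\ge sV$ outside a compact interval $U$ that depends only on $q$ and $s$. Bound states are bounded and belong to $H^1(\R^n)$. Hence $v$ decays exponentially at $-\infty$ and is in $H^1$ there. At $+\infty$, Lemma \ref{tail} gives $v,v'=O(e^{-(b+4s)t})$. So for $0\le\tau<b$ the function $w=e^{\tau t}v$ satisfies $w,Vw\in H^1(\R)$, and analytic continuation of the Fourier transform of (\ref{mellin}) gives
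\begin{equation}\label{conj}
\Theta(D+i\tau)w=\lambda Vw .
\end{equation}

For $n=1$ we let $v$ be the bound state itself. It solves $\Theta(D)v=\lambda Vv$ with $\Theta(\xi)=|\xi|^{2s}$ and $V=1+q$, and we take for $U$ a compact interval containing $\supp q$.

\subsection{Fixed angular momentum}
\begin{lemma}\label{fixed}
The frequencies of the bound states are bounded if $n=1$, and they are bounded for each fixed $\ell$ if $n\ge2$.
\end{lemma}
\begin{proof}
Let $m=e^{Mt}$ on $U$. For $n\ge2$, extend $m$ to a smooth, positive, nondecreasing function that is constant near $\pm\infty$, and put $m_0=m$. For $n=1$, extend it smoothly so that $m'>0$ and $m_0=m-t$ is constant near $\pm\infty$. For $M$ large we have in both cases
\[
2sm'V+mV'\ge cV\quad\text{on }\R .
\]
Let $\mathcal R=[\Theta(D),m_0]\partial_t-2sm_0'\Theta(D)$. An integration by parts gives
\[
2\langle\Theta(D)v,mv'\rangle=(2s-1)\langle\Theta(D)v,m'v\rangle+\langle\mathcal Rv,v\rangle .
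\]
For $n=1$ we also used the dilation identity $2\langle|D|^{2s}v,tv'\rangle=(2s-1)\langle|D|^{2s}v,v\rangle$, which applies because $tv'\in L^2$ by Lemma \ref{tail}. Substituting the equation, we obtain
\begin{equation}\label{vir}
\lambda\int(2sm'V+mV')v^2=-\langle\mathcal Rv,v\rangle .
\end{equation}
The kernel of $\mathcal R$ in the Fourier variables is
\[
\frac1{2\pi}\widehat{m_0'}(\xi-\eta)\Big(\eta\,\frac{\Theta(\xi)-\Theta(\eta)}{\xi-\eta}-2s\Theta(\eta)\Big).
\]
By Lemma \ref{symbol}(i), it is $O(\langle\eta\rangle^{2s-1}\langle\xi-\eta\rangle^{-N})$ for every $N$. Hence $\mathcal R:H^s\to H^{-s}$ is Hilbert--Schmidt.

Suppose that $\lambda\to\infty$ along a sequence of bound states, and normalize them so that $\langle\Theta(D)v,v\rangle=\lambda\int Vv^2=1$. Then $v$ is bounded in $H^s$ and tends to zero in $L^2_{loc}$, so it tends to zero weakly in $H^s$. The right side of (\ref{vir}) tends to zero, while the left side is at least $c$. This is a contradiction.
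\end{proof}

\subsection{Large angular momentum}
A radial medium may trap rays, and then it has nearly trapped modes with large $\ell$. The next lemma shows that these are never bound states. The reason is that the tail decays fast enough to permit a weight close to $r^\ell$.

\begin{lemma}\label{large}
If $n\ge2$, there are no bound states with $\ell$ sufficiently large.
\end{lemma}
\begin{proof}
Constants in this proof do not depend on $\ell$, $\lambda$ or $v$. Multiplying (\ref{conj}) by $w'$ and integrating, we get
\begin{equation}\label{key}
\frac1{2\pi}\int\xi\,\im\Theta(\xi+i\tau)\,|\hat w|^2d\xi=-\frac\lambda2\int V'w^2
\le-\frac{s\lambda}2\int Vw^2+C\lambda\int_Uw^2 .
\end{equation}
For $\tau=0$ the left side vanishes. Together with Lemma \ref{symbol}(ii), this gives
\[
cb^{2s}\|v\|^2\le\langle\Theta(D)v,v\rangle=\lambda\int Vv^2\le C\lambda\|v\|^2 ,
\]
so that $\lambda\ge cb^{2s}$.

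Fix $\chi\in C_c^\infty(\R)$ with $\chi\ge0$ and $\chi=1$ on $U$. Take $\tau=(1-\delta)b$. By Lemma \ref{symbol}(ii) we can fix $\delta>0$ so small that $\Theta(i\tau)\le\lambda V/2$ on $\supp\chi$ for all large $b$. Put
\[
\|f\|_\sigma=\|(b^2+D^2)^{\sigma/2}f\|_{L^2},\qquad \mathcal N=b\|w'\|_{s-1}^2+\lambda\int Vw^2 .
\]
By (\ref{key}) and Lemma \ref{symbol}(iv), $\mathcal N\le C\lambda\int_Uw^2$. On the other hand, multiplying (\ref{conj}) by $\chi w$ and using Lemma \ref{symbol}(iii), we find
\[
\frac\lambda2\int\chi Vw^2\le\big\langle(\Theta(D+i\tau)-\Theta(i\tau))w,\chi w\big\rangle\le C\|w'\|_{s-1}\|\chi w\|_s .
\]
Multiplication by $\chi$ is bounded for $\|\cdot\|_{s-1}$, uniformly in $b\ge1$. Therefore
\[
\|\chi w\|_s^2=b^2\|\chi w\|_{s-1}^2+\|(\chi w)'\|_{s-1}^2\le Cb^{2s}\int_{\supp\chi}w^2+C\|w'\|_{s-1}^2\le C\mathcal N .
\]
It follows that $\mathcal N\le Cb^{-1/2}\mathcal N$, and so $w=0$ when $b$ is large.
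\end{proof}

\begin{theorem}\label{finiteness}
Let $q>-1$ be Lipschitz and compactly supported, and radial if $n\ge2$. Then $\Lambda(q)$ is finite.
\end{theorem}
\begin{proof}
The set $\Lambda(q)$ is bounded by Lemmas \ref{fixed} and \ref{large}, and it is bounded away from $0$. It is then finite by Lemma \ref{golden}.
\end{proof}

\section{Media with Prescribed Exceptional Frequencies}\label{sec4}
\subsection{Reflecting layers}
We identify radial functions with functions of $r$. For $f$ compactly supported in $(0,\infty)$, let $G_kf$ be the solution of
\[
-g''-\frac{n-1}rg'-k^2g=k^2f
\]
that vanishes for large $r$. By the asymptotics of Bessel functions, the kernel of $G_k$ with respect to $dt$ is
\begin{equation}\label{Gker}
G_k(r,t)=-k\,(t/r)^{\frac{n-1}2}\big(\sin k(t-r)+O(1/kr)\big)\,1_{t>r},\qquad kr\ge1 .
\end{equation}
We set
\[
A_k=s^{-1}G_k+E_k,\qquad \sigma_k(f)=\int_0^\infty f(r)\,\mathcal J(kr)\,r^{\frac{n-1}2}dr,
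\]
where $\mathcal J(t)=\sqrt{\pi t/2}\,J_{n/2-1}(t)=\cos(t-\theta_n)+O(1/t)$ and $\theta_n=(n-1)\pi/4$. The condition $\sigma_k(f)=0$ says that $\hat f=0$ on $|\xi|=k$, and in that case $K_kf=A_kf$. Hence, for radial $q$ supported away from the origin,
\begin{equation}\label{crit}
u=A_k(qu),\quad\sigma_k(qu)=0,\quad qu\ne0\qquad\Longrightarrow\qquad k\in\Lambda(q).
\end{equation}

On the line we use the operator $A_k^\infty=s^{-1}G_k^\infty+E_k^\infty$, where $E_k^\infty$ is the operator $E_k$ for $n=1$, and
\[
G_k^\infty f(x)=-k\int_x^\infty\sin k(t-x)f(t)\,dt .
\]
To the left of $\supp f$, the function $G_k^\infty f$ is a sinusoid, which determines and is determined by $\hat f(k)$. The operators $A_k$ and $A_k^\infty$ are real, are compact on the continuous functions on a compact set, and are obtained from $A_1$ and $A_1^\infty$ by dilation.

Fix an even, nonzero $\beta\in C_c^\infty(-\pi/12,\pi/12)$ with $\beta\ge0$, and define the profile
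\begin{equation}\label{profile}
\varphi(x)=\sum_{m=0}^Ne^{-\epsilon m}\beta(x-x_m),\qquad x_m=m(2\pi-\epsilon).
\end{equation}

\begin{lemma}\label{layer}
There are $\epsilon_1,C>0$, depending only on $n$, $s$ and $\beta$, with the following property. Let $\epsilon\le\epsilon_1$, $N\ge1/\epsilon$ and $e^{-\epsilon N}\le N^{-3}$. Let either $f=\varphi$ and $u=A_1^\infty f$, or $f=\varphi(\cdot-r_0)$ with $r_0\ge N/\epsilon_1$ and $u=A_1f$. Then
\[
\epsilon^{-1}\big(f+|f'|+N^{-1-2s}\big)+|u'|\le Cu\quad\text{on }\supp f,
\]
and $C^{-1}\le\epsilon|\hat\varphi(1)|\le\epsilon\int\varphi\le C$.
\end{lemma}
\begin{proof}
Put $z=e^{-\epsilon(1-i)}$ and $b_0=\int\beta(x)\cos x\,dx>0$. Then $\hat\varphi(1)=b_0\sum_{m=0}^Nz^m$, which gives the last assertion. At a point $x_m+y$ of the $m$th bump,
\[
G_1^\infty\varphi=b_0e^{-\epsilon m}\im\Big(e^{iy}\sum_{l=1}^{N-m}z^l\Big)+O(e^{-\epsilon m}),
\qquad
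\sum_{l=1}^{N-m}z^l=\frac{1+i}{2\epsilon}+O\Big(1+\frac{e^{-\epsilon(N-m)}}\epsilon\Big).
\]
Here $\im(e^{iy}(1+i))\ge1/\sqrt2$. In the radial case, (\ref{Gker}) adds an error $O(\epsilon_1\epsilon^{-1}e^{-\epsilon m})$. So if $\epsilon_1$ is small, the field $g=G_1^\infty f$ or $g=G_1f$ satisfies, on the $m$th bump,
\[
g\ge c\epsilon^{-1}e^{-\epsilon m}-C\epsilon^{-1}N^{-3},\qquad |g'|\le C\epsilon^{-1}e^{-\epsilon m}.
\]
Since $f\ge0$, (\ref{Phi}) shows that each bump of index at most $1/\epsilon$ contributes at least $cN^{-1-2s}$ to $\Phi*f$ on $\supp f$. (In the radial case, the part of its shell within distance $CN$ of the given point has volume at least $cN^{n-1}$.) Thus $\Phi*f\ge c\epsilon^{-1}N^{-1-2s}$. This dominates the negative term in $g$, because $1+2s<3$ and $N$ is large. Hence
\[
u\ge c\epsilon^{-1}e^{-\epsilon m}+\tfrac12\Phi*f .
\]
Finally, $|\nabla\Phi|\le C\Phi$ for $|x|\ge1$. Splitting $\Phi$ by a smooth cutoff, and differentiating $f$ in the part near the origin, we get $|(\Phi*f)'|\le C(e^{-\epsilon m}+\Phi*f)$. The lemma follows.
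\end{proof}

The contrast $f/u$ is therefore $O(\epsilon)$. In order to combine several layers, we need each of them to be nonsingular at the frequencies of the others. Quotients such as $f/u$ are always extended by zero outside $\supp f$.

\begin{lemma}\label{nonres}
Let $\varepsilon>0$, let $S'\subset(0,\infty)$ be finite, and let $k>0$, $k\notin S'$. There is a real $f\in C_c^\infty(\R)$ such that $\hat f(k)\ne0$, the function $u=A_k^\infty f$ has no zero on $\supp f$, and $Q=f/u$ has the following properties: $|Q|<\varepsilon$, and $I-A^\infty_\kappa Q$ is invertible for every $\kappa\in S'$ (on the continuous functions on any compact interval containing $\supp f$).
\end{lemma}
\begin{proof}
Lemma \ref{layer} and a dilation give a function $f_0$ with all these properties except possibly the last. Choose a compact interval $I'$ to the left of $\supp f_0$ on which $A_k^\infty f_0$ has no zero. Consider $f=f_0+\phi$, with $\phi$ smooth, supported in the interior of $I'$, and small in the maximum norm. The other properties persist, and invertibility is an open condition in $\phi$. It suffices to show that it is a dense condition for each $\kappa\in S'$.

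In a given open set choose $\phi$ minimizing $\dim\ker(I-A_\kappa^\infty Q)$, and suppose that this dimension is positive. There are then nonzero real solutions of
\[
v=A_\kappa^\infty(Qv),\qquad w=(A_\kappa^\infty)^T(Qw),
\]
where $T$ denotes the transpose. The dimension of the kernel cannot drop when $\phi$ varies. So $v$ extends to a continuous family of null vectors, and pairing their equation with $Qw$ gives $\int\dot Q\,vw=0$ for every variation
\[
\dot Q=\big(\dot f-QA_k^\infty\dot f\big)/u .
\]
We take $\dot f$ supported in an open interval $I''\subset I'$ to the left of $\supp f$. Then $A^\infty_k\dot f=E^\infty_k\dot f$ on $\supp Q$, and we obtain
\[
w\,v=u\,E_k^\infty Z\quad\text{on }I'',\qquad Z=Qvw/u .
\]
To the left of $\supp f$, the function $w$ is a tail, while $v$ and $u$ are tails plus sinusoids of frequencies $\kappa$ and $k$. The sinusoid in $u$ is nonzero. By Lemma \ref{indep}, $E_k^\infty Z$ cannot be a tail, so $Z=0$. Then $wv=0$ on $I''$, hence on a half-line. This is impossible, since by Lemma \ref{tail} neither factor vanishes identically there.
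\end{proof}

\subsection{Finite sets of frequencies}
\begin{theorem}\label{finite}
For every finite set $S\subset(0,\infty)$ and every $\varepsilon>0$ there is a real radial $q\in C_c^\infty(\R^n)$ with $\|q\|_\infty<\varepsilon$ and $\Lambda(q)=S$.
\end{theorem}
\begin{proof}
For $S=\emptyset$ take $q=0$. Otherwise let $S=\{k_1,\dots,k_d\}$, and let $f_j$, $Q_j$ be given by Lemma \ref{nonres} for $k=k_j$ and $S'=S\setminus\{k_j\}$. We translate them so that $\supp f_j$ lies in the interior of $I_j$, where $I_1<\dots<I_d$ are disjoint compact intervals. Put $\Omega=\bigcup I_j$.

\medskip\noindent\emph{Step 1: a model problem.}
Let $A_k^0$ be the operator on $C(\Omega)$ obtained from $A_k^\infty$ by deleting the part of $E_k^\infty$ that couples different intervals. Let $\sigma_k^0(F)=\int F\cos(kx-\theta_n)\,dx$. For a source $f$ supported in $I_j$, the equation
\begin{equation}\label{model}
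u=A_{k_j}^0F,\qquad F=f+\sum_{i\ne j}Q_iu,
\end{equation}
is triangular and has a unique solution. Indeed, $u=0$ on $I_i$ for $i>j$, and $u=A^\infty_{k_j}f$ on $I_j$. On $I_i$ with $i<j$ we have $u=g+A_{k_j}^\infty(Q_iu)$, where $g$ is the sinusoid generated by the sources to the right of $I_i$.

The sinusoid transmitted to the left of $I_i$ is $g+s^{-1}G_{k_j}^\infty(Q_iu)$. If it vanishes, then $g+s^{-1}G_{k_j}^\infty(Q_iu)=s^{-1}(G_{k_j}^\infty)^T(Q_iu)$ on $\R$, by uniqueness for the differential equation. So $u=(A_{k_j}^\infty)^T(Q_iu)$ on $I_i$, and the Fredholm alternative gives $u=0$ there, whence $g=0$. Transmission through each layer is thus an invertible real-linear map, and
\[
\sigma^0_{k_j}(F)=\re\big(c_j\hat f(k_j)\big),
\]
where $c_j\ne0$ depends only on $Q_1,\dots,Q_{j-1}$. We translate $(f_1,I_1),(f_2,I_2),\dots$ in turn so that $c_j\hat f_j(k_j)$ is purely imaginary for each $j$.

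\medskip\noindent\emph{Step 2: the inclusion $S\subset\Lambda(q)$.}
Consider the following system for $u_j\in C(\Omega)$ and $t_j\in\R$, at first with $p=0$:
\begin{equation}\label{system}
u_j=A_{k_j}(qu_j),\qquad\sigma_{k_j}(qu_j)=0\quad(1\le j\le d),\qquad q=p+\sum_{i=1}^d\frac{f_i+t_if_i'}{u_i}.
\end{equation}
With $A^0,\sigma^0$ in place of $A,\sigma$, Step 1 provides a solution with $t_j=0$ and $q=\sum Q_i$. The linearization at this solution is a compact perturbation of the identity. We show that it is injective, and hence invertible.

Let $(\dot u_j,\dot t_j)$ be in its kernel. The variation of $qu_j$ is $\dot t_jf_j'$ on $I_j$. It is $Q_i\dot u_j$ on $I_i$ for $i>j$, since $u_j=0$ there. Hence $\dot u_j=0$ on $I_i$ for $i>j$, and $\dot u_j=\dot t_jA_{k_j}^\infty f_j'$ on $I_j$. In particular $\dot q=0$ on $I_j$ if $\dot t_j=0$. Suppose that $\dot t_i=0$ for all $i<j$. Then $\dot u_j$ solves (\ref{model}) with $f=\dot t_jf_j'$, and the second equation in (\ref{system}) gives $\dot t_j\re(ik_jc_j\hat f_j(k_j))=0$. So $\dot t_j=0$ and $\dot u_j=0$. Injectivity follows by induction on $j$.

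Now place $I_j$ and $f_j$ on the radial axis by the translation $T'+jT$. We let $T\to\infty$ and $T'/T\to\infty$ in such a way that $e^{ikT}\to1$ and $e^{ikT'}\to1$ for all $k\in S$. This is possible by Dirichlet's theorem on simultaneous approximation. In the translated variables,
\[
A_k\to A_k^0,\qquad (T')^{-\frac{n-1}2}\sigma_k\to\sigma_k^0\qquad\text{in norm, for }k\in S .
\]
For $G_k$ and $\sigma_k$ this follows from (\ref{Gker}) and the asymptotics of $\mathcal J$. For $E_k$, approximate $\Phi$ in $L^1$ by radial functions in $C_c(\R^n)$. For these the kernels converge uniformly, and the integral of $\Phi$ over hyperplanes is the function $\Phi$ of dimension one.

By the implicit function theorem, (\ref{system}) has a solution near the model solution, with invertible linearization, for suitable large $T$ and $T'$. We fix these values. Then $\|q\|_\infty<\varepsilon$. Near $I_j$ the source $qu_j=f_j+t_jf_j'$ is smooth, so $u_j$ is smooth there, and $q\in C_c^\infty$. By (\ref{crit}), $S\subset\Lambda(q)$.

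\medskip\noindent\emph{Step 3: removal of the other frequencies.}
Let $I_*$ be a compact interval to the right of all layers. Consider (\ref{system}) on $\Omega\cup I_*$, now with a small $p$ supported in $I_*$. The linearization at $p=0$ is still invertible, because the values of $u_j$ on $I_*$ do not affect the others. We obtain a $C^1$ map $p\mapsto q(p)$ with $\|q(p)\|_\infty<\varepsilon$ and $S\subset\Lambda(q(p))$. We let $p$ range over a neighborhood of $0$ in the Fr\'echet space of smooth functions supported in $I_*$. By Baire's theorem it suffices to prove that the open set $\{p:N_J(q(p))=0\}$ is dense, for every compact interval $J\subset(0,\infty)\setminus S$.

In a given open set, the minimizers of $N_J(q(p))$ form a nonempty open set. We choose a minimizer $p$ whose support lies in the interior of $I_*$. Suppose that $q(p)$ has a bound state at a frequency $k\in J$. We may take it real and of the form $v(r)Y$. Let $\psi(r)Y$ be the normalized solution of (\ref{LSe}) for the incident field $r^{1-n/2}J_{\ell+n/2-1}(kr)Y$. Take $\dot p$ supported in an open interval $I''\subset I_*$ to the right of $\supp p$, and let $\dot q$ be the corresponding variation of $q$. Lemma \ref{golden} gives
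\[
\int\dot q\,v\psi\,r^{n-1}dr=0 .
\]
In the linearization of (\ref{system}), $\dot p$ enters only through $A_{k_j}(\dot pu_j)$ and $\sigma_{k_j}(\dot pu_j)$. The values of $A_{k_j}(\dot pu_j)$ outside $\Omega\cup\supp p$ have no effect on $\dot q-\dot p$. By the Riesz representation theorem, there are measures $\mu_j$ on $\Omega\cup\supp p$ and constants $a_j$, independent of $\dot p$, such that
\[
\int(\dot q-\dot p)v\psi\,r^{n-1}dr=\sum_j\Big(\int A_{k_j}(\dot pu_j)\,d\mu_j+a_j\sigma_{k_j}(\dot pu_j)\Big)=\sum_j\int\dot p\,u_j\Psi_j\,r^{n-1}dr .
\]
The function $\Psi_j$ is obtained by transposing the kernels. To the right of $\Omega\cup\supp p$ it is a radial solution of the Helmholtz equation at frequency $k_j$, plus $E_{k_j}$ applied to a radial measure. Since $\dot p$ is arbitrary,
\[
v\psi+\sum_ju_j\Psi_j=0\quad\text{on }I'' .
\]
Here $v$ and the $u_j$ are tails, and $k,k_1,\dots,k_d$ are distinct. Lemma \ref{indep}, applied to the real and imaginary parts, shows that the Helmholtz part of $\psi$ vanishes. But this part is the sum of the incident field and an outgoing wave, so it is nonzero. Hence $N_J(q(p))=0$.
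\end{proof}

Combining Theorems \ref{finiteness} and \ref{finite}, we arrive at our main result.

\begin{corollary}\label{main}
Let $n\ge1$ and $0<s<1$. A set $S\subset(0,\infty)$ equals $\Lambda(q)$ for some radial $q\in C_c^\infty(\R^n)$ with $1+q>0$ if and only if $S$ is finite. The same is true with ``Lipschitz'' in place of ``smooth'', and for $n=1$ the word ``radial'' may be omitted.
\end{corollary}

\begin{remark}
At the end of Section 4 of \cite{ZCV}, the absence of exceptional frequencies for radial $q\le1$ is attributed to \cite{FLS}. The linear theory of \cite{FLS} assumes that the potential is monotone in $r$. Theorem \ref{finite} shows that a bound on $\|q\|_\infty$ alone is not sufficient.
\end{remark}

\subsection{Infinite sets of frequencies}
\begin{theorem}\label{infinite}
For every unbounded set $S\subset(0,\infty)$ there is a radial $q\ge0$, supported in $\{1\le|x|\le2\}$, such that $\Lambda(q)\cap S$ is infinite and
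\begin{equation}\label{modulus}
|q(x)-q(y)|\le C|x-y|\log^2|x-y|,\qquad|x-y|\le e^{-2}.
\end{equation}
For any given $\alpha<1$, its $C^\alpha$ norm can be made arbitrarily small.
\end{theorem}
\begin{proof}
Let $I_j=[1+4^{-j},1+2\cdot4^{-j}]$, with midpoint $r_j$. We shall choose a rapidly increasing sequence $k_1<k_2<\cdots$ in $S$. Let $\varphi_j$ be the profile (\ref{profile}) with
\[
\epsilon_j=k_j^{-1}\log^2k_j,\qquad N_j=\lfloor4k_j/\log k_j\rfloor,
\]
and put $f_{j,\theta}(r)=\varphi_j(k_j(r-r_j)-\theta)$ for $0\le\theta\le3\pi$. If $k_j$ is large, then $f_{j,\theta}$ is supported inside $I_j$, and Lemma \ref{layer} applies after dilation by $k_j$. Moreover $k_j\epsilon_j\sigma_{k_j}(f_{j,\theta})$ differs by $o(1)$ from a sinusoid in $\theta$ whose amplitude is bounded below. So there is an interval $\mathcal T_j\subset[0,3\pi]$ such that this quantity is at most $-c$ at its left endpoint and at least $c$ at its right endpoint.

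Let $\mathcal C_j$ be the compact convex set of Lipschitz functions $q_j$ supported in $I_j$ with
\[
0\le q_j\le C_0\epsilon_j,\qquad|q_j'|\le C_0\epsilon_jk_j .
\]
Given $q_i\in\mathcal C_i$ for all $i$ and $\theta_j\in\mathcal T_j$, put $q=\sum q_i$ and $f_j=f_{j,\theta_j}$, and consider the equation
\begin{equation}\label{Fj}
F_j=(q-q_j)u_j,\qquad u_j=A_{k_j}(f_j+F_j).
\end{equation}
We claim that $C_0$ and the $k_j$ can be chosen so that, for all these data, (\ref{Fj}) is uniquely solvable in $C[1,2]$ and
\begin{itemize}
\item[(a)] $u_j>0$ on $\supp f_j$, and $f_j/u_j\in\mathcal C_j$;
\item[(b)] $\sigma_{k_j}(f_j+F_j)$ is negative at the left endpoint of $\mathcal T_j$ and positive at the right one.
\end{itemize}
Write $k=k_j$, $\epsilon=\epsilon_j$ and $N=N_j$. By Lemma \ref{layer}, (a) and (b) hold, with a constant $C_0$ independent of $j$, provided that
\begin{equation}\label{need}
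\sup_{I_j}\big(|A_kF_j|+k^{-1}|(A_kF_j)'|\big)\le c_1\epsilon^{-1}N^{-1-2s},\qquad|\sigma_k(F_j)|\le c_1(k\epsilon)^{-1},
\end{equation}
where $c_1>0$ is a small fixed constant.

We take $k_1$ so large that $C_0\epsilon_1\le\epsilon_0$, with $\epsilon_0$ as in Lemma \ref{energy}. Let $k_1,\dots,k_{j-1}$ be chosen; constants $C_j$ may depend on them but not on $k$. Suppose first that $q_i=0$ for $i>j$. Then $p=\sum_{i<j}q_i$ is supported to the right of $I_j$, and (\ref{Fj}) reads
\[
F_j=pA_kF_j+h,\qquad h=pE_kf_j .
\]
By (\ref{Phi}),
\[
\|h\|_{H^1}\le C_jk^{-2s}\|f_j\|_{L^1}\le C_j\epsilon^{-1}k^{-1-2s}.
\]
By Lemma \ref{energy} and (\ref{Phi}), for large $k$ the equation is uniquely solvable, and both left sides in (\ref{need}) are at most $C_j\epsilon^{-1}k^{-1-2s}$. Since $N/k\to0$, we can fix $k_j$ so that (\ref{need}) holds with $c_1/2$ in place of $c_1$.

By compactness, the operators $I-pA_k$ have uniformly bounded inverses on $C[1,2]$. Restoring the terms $q_i$ with $i>j$ therefore preserves unique solvability, and changes $F_j$ by $O(\epsilon_{j+1})$ uniformly, with a constant depending on $k_1,\dots,k_j$. Since $F_j$ vanishes near $I_j$, it changes $A_kF_j$ by $O(\epsilon_{j+1})$ in $C^1(I_j)$. So (\ref{need}) holds if $k_{j+1}$ is large enough. This proves the claim.

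Let $\Pi_j$ be the nearest point projection of $\R$ onto $\mathcal T_j$. By (a), the map
\[
(q_j,\theta_j)_{j\ge1}\longmapsto\Big(f_j/u_j,\ \Pi_j\big(\theta_j-\sigma_{k_j}(f_j+F_j)\big)\Big)_{j\ge1}
\]
sends the compact convex set $\prod_j(\mathcal C_j\times\mathcal T_j)$ into itself. It is continuous for the product topology, because $\epsilon_j\to0$. By the Schauder--Tychonoff theorem it has a fixed point. At this point $f_j+F_j=qu_j$, and (b) forces $\sigma_{k_j}(qu_j)=0$. By (\ref{crit}), $k_j\in\Lambda(q)$ for every $j$.

Finally, the $q_j$ have disjoint supports, and
\[
|q_j(r)-q_j(t)|\le C_0\min(|r-t|,k_j^{-1})\log^2k_j .
\]
This gives (\ref{modulus}), as well as $\|q\|_{C^\alpha}\le C\sup_jk_j^{\alpha-1}\log^2k_j$, which is small when $k_1$ is large.
\end{proof}

\begin{remark}
We have not decided whether a smooth, nonradial $q>-1$ in dimension $n\ge2$ can have infinitely many exceptional frequencies. Nor do we characterize the infinite sets that occur for bounded contrasts; the sequences in Theorem \ref{infinite} are very sparse.
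\end{remark}

\section{Appendices}
\subsection{Behavior of the tails at infinity}
\begin{lemma}\label{tail}
A tail $T$ generated by a measure supported in $\overline{B_R}$ extends holomorphically to $\re r>R$. There are $c\ne0$ and $p\ge n+2s+\ell$ such that $T(r)=cr^{-p}(1+o(1))$ as $r\to\infty$ in $|\arg r|\le\pi/4$. On the real axis, $T'(r)=O(r^{-p-1})$.
\end{lemma}
\begin{proof}
By dilation we may take $k=1$. Let $\nu=\ell+n/2-1$, and let $\mathcal I_\nu$, $\mathcal K_\nu$ be the modified Bessel functions. Separation of variables for $(m^2-\Delta)^{-1}$ gives
\[
T(r)=r^{1-n/2}\int_0^\infty2m\rho(m^2)\,\Xi(m)\,\mathcal K_\nu(mr)\,dm,\qquad
\Xi(m)=\int_0^R\mathcal I_\nu(mt)\,t^{n/2}f(t)\,dt .
\]
The function $m^{-\nu}\Xi(m)$ is entire. It is not identically zero, since on the imaginary axis it is a Hankel transform of $f$. So $\Xi(m)\sim c'm^{\nu+d}$ as $m\to0$, for some $c'\ne0$ and some integer $d\ge0$, and $|\Xi(m)|\le Cm^{\nu+d}e^{Rm}$. Also $|\mathcal K_\nu(z)|\le\mathcal K_\nu(\re z)$, and $\rho(m^2)\le Cm^{2s}$, with $m^{-2s}\rho(m^2)$ tending to a positive limit as $m\to0$. This gives the holomorphic extension. The substitution $m=\sigma/|r|$ and dominated convergence give the asymptotics, with $p=n+2s+\ell+d$. The constant is nonzero because
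\[
\int_0^\infty\sigma^a\mathcal K_\nu(\sigma e^{i\theta})\,d\sigma=e^{-i(a+1)\theta}\int_0^\infty\sigma^a\mathcal K_\nu(\sigma)\,d\sigma,\qquad a=1+2s+\nu+d .
\]
On the line, the same argument applies to $T(r)=\int_0^\infty\rho(m^2)e^{-mr}\hat f(\pm im)\,dm$. The bound on $T'$ is Cauchy's estimate.
\end{proof}

\begin{lemma}\label{indep}
Let $k_0,\dots,k_d>0$ be distinct. Let $g_j$ be a real solution of the radial Helmholtz equation at frequency $k_j$, with any angular momentum. Let $T_j$ be a tail, and let $T_j^*$ be a tail or zero. If $\sum_jT_j(g_j+T_j^*)=0$ on an open interval beyond the supports of the generating measures, then $g_j=0$ for all $j$.
\end{lemma}
\begin{proof}
The identity extends analytically to the ray $\arg r=\pi/4$. A nonzero real $g_j$ contains both Hankel functions, so along this ray $|g_j|\asymp|r|^{(1-n)/2}e^{k_j\im r}$. By Lemma \ref{tail}, the tails behave like powers of $r$. Among the terms with $g_j\ne0$, the one with the largest $k_j$ would dominate all other terms of the sum.
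\end{proof}

\subsection{Estimates of the symbol $\Theta$}
\begin{lemma}\label{symbol}
Let $\Theta$ be given by (\ref{Theta}), and let $\xi,\eta$ be real.
\begin{itemize}
\item[(i)] For fixed $b>0$ we have $\Theta(\xi)\asymp\langle\xi\rangle^{2s}$ and
\[
\Big|\eta\,\frac{\Theta(\xi)-\Theta(\eta)}{\xi-\eta}-2s\Theta(\eta)\Big|\le C\langle\eta\rangle^{2s-1}\langle\xi-\eta\rangle^3 .
\]
The last inequality also holds for $\Theta(\xi)=|\xi|^{2s}$.
\end{itemize}
If $0<\delta\le1/2$, $\delta b\ge2$ and $\tau=(1-\delta)b$, then, with constants independent of $b$,
\begin{itemize}
\item[(ii)] $\Theta(\xi)\ge cb^{2s}$ and $0<\Theta(i\tau)\le C\delta^sb^{2s}$, where $c$ and $C$ depend only on $s$;
\item[(iii)] $|\Theta(\xi+i\tau)-\Theta(i\tau)|\le C_\delta|\xi|(b^2+\xi^2)^{s-1/2}$;
\item[(iv)] $\xi\im\Theta(\xi+i\tau)\ge c_\delta\,b\,\xi^2(b^2+\xi^2)^{s-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
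The function $\gamma$ has no zeros or poles in $\re z>0$. By Stirling's formula, $\gamma(z)=z^s(1+O(1/z))$ in a sector containing this half-plane, and the expansion may be differentiated. Thus, for fixed $b$ and large $|\eta|$,
\[
\eta\Theta'(\eta)=2s\Theta(\eta)+O(|\eta|^{2s-1}),\qquad\Theta''(\eta)=O(|\eta|^{2s-2}).
\]
Taylor's formula gives (i) when $|\eta|\ge2$ and $|\xi-\eta|\le|\eta|/2$. In the remaining region $\langle\eta\rangle\le C\langle\xi-\eta\rangle$, and the left side is $O(\langle\xi-\eta\rangle^{2s})$, which suffices. The same reasoning applies to $|\xi|^{2s}$.

For $\re z\ge1$ we have $|\gamma(z)|\asymp|z|^s$ and $|\gamma'(z)|\le C|z|^{s-1}$. With $y=\xi/2$ and $x_\pm=(b\pm\tau)/2\ge1$,
\[
\Theta(\xi+i\tau)=4^s\gamma(x_-+iy)\,\overline{\gamma(x_++iy)} .
\]
This gives (ii), and $|\Theta(\xi+i\tau)|\asymp_\delta(b^2+\xi^2)^s$. It also gives (iii): use the latter bound for $|\xi|\ge b$, and the bound on $\gamma'$ for $|\xi|\le b$.

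For (iv) we may assume $y>0$. By the series for $\Gamma'/\Gamma$,
\[
\vartheta(x):=\arg\gamma(x+iy)=\int_0^s\sum_{j\ge0}\frac{y}{(x+\sigma+j)^2+y^2}\,d\sigma\in(0,\pi/2),\qquad x\ge1 .
\]
Differentiating, and keeping the terms with $j\asymp(x^2+y^2)^{1/2}$, we get $-\vartheta'(x)\ge cy/(x^2+y^2)$. Since $x_+-x_-\ge b/2$, the argument $\vartheta(x_-)-\vartheta(x_+)$ of $\Theta(\xi+i\tau)$ lies between $cby/(b^2+y^2)$ and $\pi/2$. This proves (iv).
\end{proof}

\subsection{A high frequency estimate}
\begin{lemma}\label{energy}
There is $\epsilon_0>0$, depending only on $n$ and $s$, such that for every $M_0$ there are $k_0$ and $C$ with the following property. Let $p$ and $h$ be real Lipschitz functions vanishing outside $(1,2)$, with $|p|\le\epsilon_0$ and $|p'|\le M_0$. For $k\ge k_0$, the equation $F=pA_kF+h$ has a unique solution in $C[1,2]$. With $g=G_kF$,
\[
\|F\|_{L^2}+|g(r)|+k^{-1}|g'(r)|\le C\|h\|_{H^1}
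\]
for every $r\in[1,2]$ such that $F=0$ on $[1,r]$.
\end{lemma}
\begin{proof}
By the Fredholm alternative it suffices to prove the estimate. Let $u=A_kF=g/s+E_kF$, so that $F=pu+h$. By iteration, $F$ and $u$ are in $H^1(1,2)$. For $M>n$, to be chosen, put
\[
w=r^{M+n},\qquad\|f\|_M^2=\int_1^2f^2r^{M+n-1}dr .
\]
The energy $\mathcal H=g^2+k^{-2}g'^2$ vanishes at $r=2$ and satisfies $\mathcal H'=-2Fg'-2(n-1)k^{-2}g'^2/r$. In particular it is nonincreasing where $F=0$. Integrating $(w\mathcal H)'$ over $(1,2)$, we obtain
\begin{align}
\mathcal H(1)+(M-n)\|g\|_M^2&\le2\int wFg'\nonumber\\
&=-s\int(wp)'u^2-2s\int(wh)'u-2s\int wF(E_kF)' .\label{en}
\end{align}
Let $a(x)=|x|^Mx$. Since $\nabla\Phi_k$ is odd,
\[
|\mathbb S^{n-1}|\int wF(E_kF)'\,dr=\frac12\iint F(x)F(y)\,\big(a(x)-a(y)\big)\cdot\nabla\Phi_k(x-y)\,dx\,dy .
\]
To justify this, first restrict $\mu$ to a compact subset of $(0,\infty)$ in the definition of $\Phi$, and then pass to the limit. For $|x|,|y|\ge1$ we have
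\[
|a(x)-a(y)|\le(M+1)|x-y|\max(|x|,|y|)^M,\qquad \max(|x|,|y|)^2\le|x||y|(1+|x-y|).
\]
For fixed $M$, as $k\to\infty$,
\[
\int_{|z|\le4}(1+|z|)^{M/2}\big(\Phi_k+|z||\nabla\Phi_k|\big)\,dz\longrightarrow\int_{\R^n}\big(\Phi+|z||\nabla\Phi|\big)\,dz .
\]
By Young's inequality there is therefore a constant $C_1$, depending only on $n$ and $s$, such that for $k\ge k_0(M)$
\[
\|E_kF\|_M\le C_1\|F\|_M,\qquad\Big|\int wF(E_kF)'\Big|\le C_1M\|F\|_M^2 .
\]
Since $\|F\|_M\le\epsilon_0\|u\|_M+\|h\|_M$, the first bound gives
\[
\|u\|_M\le2s^{-1}\|g\|_M+2C_1\|h\|_M
\]
as soon as $\epsilon_0\le\min(1,1/(2C_1))$. Also $|(wp)'|\le((M+n)\epsilon_0+2M_0)r^{M+n-1}$. The right side of (\ref{en}) is thus at most
\[
C_2(\epsilon_0M+M_0+1)\|g\|_M^2+C_M\|h\|_{H^1}^2,
\]
where $C_2$ depends only on $n$ and $s$. We take $\epsilon_0\le1/(2C_2)$, and then $M$ large in terms of $M_0$. The first term is absorbed by the left side of (\ref{en}), and the estimate follows.
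\end{proof}

\end{document}
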